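\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\DeclareMathOperator{\re}{Re}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\title{The Lee--Yang theorem for $P(\varphi)_2$ holds only in degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the $P(\varphi)_2$ field theory in finite volume, we show that the Lee--Yang theorem fails for every
polynomial of degree at least six, whatever its coefficients: the partition function vanishes at external
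fields whose real part is an arbitrarily large constant.
With the theorem of Simon and Griffiths, this implies that an interacting even $P(\varphi)_2$ model has the
Lee--Yang property if and only if it is quartic. No model of higher degree is a limit of ferromagnetic Ising models.
We also show that the Lee--Yang theorem fails for the sinh-Gordon model, with or without mass term, at all subcritical couplings.

The proof uses rapidly oscillating imaginary fields. These preserve the absence of zeros and renormalise the potential.
In degree six or higher, the renormalised potential can be tuned so that its classical limit has a phase transition at a
positive real field.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine which of the standard two-dimensional scalar field theories obey the Lee--Yang theorem.
Section~\ref{sec:poly} and the appendix treat polynomial interactions and contain the main result.
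Section~\ref{sec:ShG} treats the $\cosh$ interaction by a separate argument.

The theorem of Lee and Yang \cite{LY} states that the partition function of an Ising ferromagnet is nonzero when
the external field has positive real part at every site.
Simon and Griffiths \cite{SG} extended it to the $\varphi^4_2$ field theory by approximating the field by Ising spins;
see also \cite[Chapter~IX]{Simon}.
Its consequences include analyticity of the pressure at nonzero field and Gaussian bounds on correlation functions \cite{Newman75}.
It has been a natural question since then for which other interactions the theorem is true.

Two obstructions were known. First, the Lee--Yang theorem excludes phase transitions at nonzero field, and these
occur for polynomials with three or more deep competing wells; see \cite{Gawedzki,Imbrie} for the phase diagrams of such models.
This says nothing about $\wick{\varphi^6}$, or about $\varphi^4_2$ perturbed by an arbitrarily small sextic term.
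Second, the general Lee--Yang theorems of Newman \cite{Newman74} and Lieb--Sokal \cite{LS} assume the Lee--Yang property of
the single-spin measure, and in a lattice approximation this measure contains a Gaussian factor from the diagonal of the Laplacian.
Newman \cite{Newman76} classified the measures that keep the property under multiplication by every Gaussian factor.
His class contains $e^{-V}$ for no polynomial $V$ of degree above four, and it does not contain $e^{-\cosh}$; see also \cite{Newman76b}.
This explains why the known proofs do not extend. It concerns a sufficient condition, however, and does not produce zeros
for the field theory, in which the Gaussian factor is compensated by the coupling between neighbours.

We show that the conclusion itself fails in all of these cases, which gives a field-theoretic counterpart of Newman's classification.
To our knowledge, this was previously open for general polynomials of degree at least six and for the sinh-Gordon model.

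The main observation is that a zero-free region is stable under replacing $P(\varphi)$ by an average of $P(\varphi+ib)$ over real $b$.
Rapidly oscillating \emph{real} Cameron--Martin shifts are known to change renormalisation constants, and are used in this way in
support theorems for singular SPDEs \cite{CF,TW,HS}. Our argument is an imaginary version of that idea.
For the sinh-Gordon model we instead use that the Lee--Yang property constrains the growth of a Laplace transform.
A constraint of this kind was used by Newman and Wu \cite{NW} to disprove the property for complex multiplicative chaos.

\section{Lee--Yang zeros for the $P(\varphi)_2$ model}
\label{sec:poly}

\subsection{The main theorem and its consequences}

Let $D$ be either a torus $(\R/L\Z)^2$ or an open square in $\R^2$, of arbitrary side length $L>0$.
For $m>0$, set
\begin{equation}
  A=\frac{1}{2\pi}(-\Delta+m^2),\qquad C=A^{-1},
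\end{equation}
acting on the torus in the first case and on $\R^2$ in the second case (free boundary conditions).
We write $\E$ for the expectation of the Gaussian field $\varphi$ with covariance $C$,
and $(f,g)=\int_D fg\,dx$, without complex conjugation. On the torus, $C_c^\infty(D)$ means $C^\infty(D)$.

For a polynomial $Q(x,t)=\sum_j a_j(x)t^j$ with bounded complex coefficients, and a bounded complex external field $h$ on $D$, define
\begin{equation}
  V_Q(\varphi)=\sum_j\int_D a_j(x)\wick{\varphi(x)^j}dx,
  \qquad
  Z_Q(h)=\E\big[e^{(\varphi,h)-V_Q(\varphi)}\big],
\end{equation}
where the Wick ordering is with respect to $C$. We identify a complex number $z$ with the constant field $z$ on $D$.
The $P(\varphi)_2$ model corresponds to a real polynomial $Q=P$ with constant coefficients, even degree $2n$,
and leading coefficient $\lambda>0$. It has the \emph{Lee--Yang property} if
\begin{equation}\label{e:LY}
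  Z_P(h)\neq0\qquad\text{whenever}\qquad \inf_D\re h>0 .
\end{equation}
This is the form of the property that holds for Ising ferromagnets.

\begin{theorem}\label{thm:main}
Let $P$ be any real polynomial of degree $2n\geq6$ with positive leading coefficient.
Then for every $h_0\in\R$ there are $z\in\C$ with $\re z>h_0$ and a real function $k\in C_c^\infty(D)$ such that
\begin{equation}
  Z_P(z+ik)=0 .
\end{equation}
\end{theorem}

Thus not even a shifted version of \eqref{e:LY} holds. The polynomial need not be even, and there is no assumption on its
coefficients, on the mass, or on the volume.

\begin{corollary}\label{cor:iff}
Let $P$ be an even real polynomial of degree at least four with positive leading coefficient.
Then the $P(\varphi)_2$ model has the Lee--Yang property if and only if $P$ has degree four.
\end{corollary}

\begin{proof}
That \eqref{e:LY} holds for $P(t)=\lambda t^4+at^2+a'$ with $\lambda>0$ and $a,a'\in\R$ is the theorem of Simon and Griffiths \cite{SG};
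see \cite{GRS} for the lattice approximation with periodic boundary conditions. The converse is Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:Ising}
Let $P$ be as in Theorem~\ref{thm:main}. Let $\varphi_1,\varphi_2,\dots$ be random real functions on $D$ whose Laplace transforms
are finite and converge to $Z_P(h)/Z_P(0)$ for every real $h\in C^\infty(\overline D)$.
Then only finitely many $\varphi_l$ have the Lee--Yang property.
In particular, the model is not such a limit of fields $\sum_j\sigma_je_j$, where the $e_j\geq0$ are bounded functions and $\sigma$ is an
Ising model with ferromagnetic pair interaction.
\end{corollary}

\begin{proof}
Take $z_0$ and $k$ with $\re z_0>0$ and $Z_P(z_0+ik)=0$.
Let $F_l(z,t)$ be the Laplace transform of $\varphi_l$ at $z+tk$.
These functions are entire and satisfy $|F_l(z,t)|\leq F_l(\re z,\re t)$.
They are convex and convergent on $\R^2$, and therefore locally bounded on $\C^2$.
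By Vitali's theorem they converge locally uniformly to $Z_P(z+tk)/Z_P(0)$.
The convex domain $\{\re z>\|k\|_\infty|\re t|\}$ contains $(z_0,i)$, where the limit vanishes, and $(1,0)$, where it does not.
By Hurwitz's theorem, $F_l$ has a zero in this domain for all large $l$.
The last statement follows from \cite{LY}.
\end{proof}

\begin{remark}
The zeros in Theorem~\ref{thm:main} are at fields with nonconstant imaginary part.
We do not decide for which $P$ the function $z\mapsto Z_P(z)$ of a \emph{constant} field has only imaginary zeros,
and we make no statement about infinite-volume measures.
\end{remark}

\subsection{Proof of the main theorem}

For $\theta\in(0,1)$ and $R>0$, define the renormalised polynomial
\begin{equation}\label{e:PR}
  P_{\theta,R}(t)=(1-\theta)P(t)+\frac\theta2\big[P(t+iR)+P(t-iR)\big].
\end{equation}
It is real and has the same leading term as $P$. The first ingredient is that it inherits the zero-free region of $P$.

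\begin{proposition}\label{prop:osc}
Assume that $Z_P(z+ik)\neq0$ for all $\re z>h_0$ and all real $k\in C_c^\infty(D)$.
Then, for all $\theta\in(0,1)$ and $R>0$,
\begin{equation}
  Z_{P_{\theta,R}}(z)\neq0\qquad(\re z>h_0).
\end{equation}
\end{proposition}

As $R\to\infty$, the coefficients of the polynomial $s\mapsto R^{-2n}P_{\theta,R}(Rs)$ converge to those of
\begin{equation}\label{e:Phi}
  \Phi_\theta(s)=\lambda\big[(1-\theta)s^{2n}+\theta\re(s+i)^{2n}\big].
\end{equation}
The second ingredient is that the model becomes classical in this limit.

\begin{proposition}\label{prop:classical}
For every $\theta\in(0,1)$ and $f\in\R$,
\begin{equation}\label{e:w}
  \lim_{R\to\infty}\frac{1}{|D|R^{2n}}\log Z_{P_{\theta,R}}(R^{2n-1}f)=w_\theta(f),
  \qquad
  w_\theta(f)=\max_{s\in\R}\big[fs-\Phi_\theta(s)\big].
\end{equation}
\end{proposition}

The degree of $P$ enters only through the following elementary fact.

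\begin{lemma}\label{lem:singular}
If $2n\geq6$, there is $\theta\in(0,1)$ such that $w_\theta$ is not twice differentiable on $(0,\infty)$.
\end{lemma}

\begin{remark}
For $2n=6$ one can take $\theta=1/9$. Then $\Phi_\theta''(s)=30\lambda(s^2-\frac13)^2$, so the classical model has a critical point at the
positive field $f=\Phi_\theta'(1/\sqrt3)=16\lambda/(9\sqrt3)$.
For an even quartic polynomial, on the other hand, \eqref{e:PR} only lowers the coefficient of $t^2$ and adds a constant,
consistent with \cite{SG}.
\end{remark}

We first deduce the theorem. Proposition~\ref{prop:osc} is proved in Section~\ref{sec:osc},
and Proposition~\ref{prop:classical} and Lemma~\ref{lem:singular} in Section~\ref{sec:classical}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the conclusion fails for some $h_0$, which we may take to be nonnegative. Fix $\theta$ as in Lemma~\ref{lem:singular}.
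By Proposition~\ref{prop:osc}, the entire function $f\mapsto Z_{P_{\theta,R}}(R^{2n-1}f)$ has no zeros in the half-plane
$\re f>h_0R^{1-2n}$, and it is positive on the real axis. Hence
\begin{equation}
  W_R(f)=\frac{1}{|D|R^{2n}}\log Z_{P_{\theta,R}}(R^{2n-1}f)
\end{equation}
extends holomorphically from the real axis to this half-plane. Since $P_{\theta,R}$ is real,
\begin{equation}\label{e:ridge}
  |e^{W_R(f)}|\leq e^{W_R(\re f)} .
\end{equation}
On the real axis the $W_R$ are convex, so the convergence in Proposition~\ref{prop:classical} is locally uniform.
By \eqref{e:ridge}, on every compact subset of $\{\re f>0\}$ the functions $e^{W_R}$ are thus defined and uniformly bounded for large $R$.
Vitali's theorem shows that they converge to a holomorphic function on $\{\re f>0\}$, equal to $e^{w_\theta}$ on $(0,\infty)$.
Therefore $w_\theta$ is real analytic on $(0,\infty)$, which contradicts Lemma~\ref{lem:singular}.
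\end{proof}

\subsection{Oscillating imaginary fields}
\label{sec:osc}

Both propositions use the following quantitative form of Nelson's estimate, proved in Appendix~\ref{app:Nelson}.

\begin{lemma}\label{lem:Nelson}
Let $\lambda,K>0$ and $R\geq2$. Let $Q(x,t)=\lambda t^{2n}+\sum_{j<2n}a_j(x)t^j$ have real coefficients with $|a_j(x)|\leq KR^{2n-j}$. Then
\begin{equation}
  \log\E\big[e^{-V_Q}\big]\leq-\int_D\inf_{t\in\R}Q(x,t)\,dx+cR^{2n-2}(\log R)^n,
\end{equation}
where $c$ depends only on $n,\lambda,K,m,D$.
\end{lemma}

For complex coefficients and a complex field, $|e^{(\varphi,h)-V_Q}|^2=e^{-V_{\tilde Q}}$ with $\tilde Q(x,t)=2\re[Q(x,t)-h(x)t]$.
The lemma with $R=2$ therefore gives
\begin{equation}\label{e:UI}
  \sup\E\Big[\big|e^{(\varphi,h)-V_Q}\big|^2\Big]<\infty,
\end{equation}
where the supremum is over all $h$ and all $Q$ with leading term $\lambda t^{2n}$ such that $h$ and the other coefficients
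lie in a given bounded subset of $L^\infty(D)$.

\begin{lemma}\label{lem:shift}
Let $b\in C_c^\infty(D)$ be real, and set $k=Ab$ and $P_b(x,t)=P(t+ib(x))$. Then, for all $z\in\C$,
\begin{equation}\label{e:shift}
  Z_P(z+ik)=e^{-\frac12(b,k)+i(b,z)}\,Z_{P_b}(z).
\end{equation}
\end{lemma}

\begin{proof}
Since $A$ is a differential operator, $k\in C_c^\infty(D)$. For real $\tau$, the Cameron--Martin formula gives
\begin{equation}\label{e:CM}
  Z_P(z+\tau k)=e^{\frac12\tau^2(b,k)+\tau(b,z)}\,\E\big[e^{(\varphi,z)-V_P(\varphi+\tau b)}\big].
\end{equation}
Wick ordering commutes with deterministic shifts, so
\begin{equation}
  V_P(\varphi+\tau b)=\sum_{j=0}^{2n}\frac1{j!}\int_DP^{(j)}(\tau b(x))\wick{\varphi(x)^j}dx .
\end{equation}
The right-hand side is a polynomial in $\tau$ whose $j=2n$ term does not depend on $\tau$.
By \eqref{e:UI} and Morera's theorem, both sides of \eqref{e:CM} extend to entire functions of $\tau$. Taking $\tau=i$ gives the claim.
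\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Let $\beta:\R\to\{-1,0,1\}$ be a $1$-periodic step function which takes each of the values $\pm1$ on a fraction $\theta/2$ of the period.
Choose real $b_N\in C_c^\infty(D)$ with $|b_N|\leq R$ such that $b_N(x)=R\beta(Nx_1)$ outside a set of measure at most $1/N$.
(On the torus, we use coordinates in $[0,L)^2$.)
By \eqref{e:shift} and the assumption,
\begin{equation}\label{e:nozeroN}
  Z_{P_{b_N}}(z)\neq0\qquad(\re z>h_0).
\end{equation}

The coefficients $a_j^N=P^{(j)}(ib_N)/j!$ of $P_{b_N}$ are bounded uniformly in $N$.
A rapidly oscillating periodic function converges weakly to its mean, so that weakly in $L^2(D)$,
\begin{equation}
  a_j^N\rightharpoonup a_j=\frac1{j!}\Big[(1-\theta)P^{(j)}(0)+\frac\theta2P^{(j)}(iR)+\frac\theta2P^{(j)}(-iR)\Big].
\end{equation}
The $a_j$ are the coefficients of $P_{\theta,R}$. For $g=a_j^N-a_j$, Wick's theorem gives
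\begin{equation}\label{e:L2}
  \E\bigg[\Big|\int_Dg(x)\wick{\varphi(x)^j}dx\Big|^2\bigg]=j!\int_D\int_Dg(x)\,\overline{g(y)}\,C(x,y)^j\,dx\,dy .
\end{equation}
Since $C$ has only a logarithmic singularity, the kernel $C(x,y)^j$ is in $L^2(D\times D)$ and defines a compact operator.
Hence \eqref{e:L2} tends to $0$ as $N\to\infty$, and $V_{P_{b_N}}\to V_{P_{\theta,R}}$ in probability.

By \eqref{e:UI}, it follows that the entire functions $Z_{P_{b_N}}(z)$ are locally bounded and converge pointwise,
and thus locally uniformly, to $Z_{P_{\theta,R}}(z)$.
The limit is positive for real $z$, so it does not vanish identically. The claim follows from \eqref{e:nozeroN} and Hurwitz's theorem.
\end{proof}

\subsection{Classical limit}
\label{sec:classical}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Set $Q_R(t)=P_{\theta,R}(t)-R^{2n-1}ft$, so that $Z_{P_{\theta,R}}(R^{2n-1}f)=\E[e^{-V_{Q_R}}]$.
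The polynomials $R^{-2n}Q_R(Rs)$ have leading term $\lambda s^{2n}$, and their coefficients converge to those of $\Phi_\theta(s)-fs$.
Hence $R^{-2n}\inf Q_R\to-w_\theta(f)$, and $Q_R$ satisfies the assumption of Lemma~\ref{lem:Nelson} with $K$ independent of $R$.
That lemma gives
\begin{equation}
  \limsup_{R\to\infty}\frac{1}{|D|R^{2n}}\log\E\big[e^{-V_{Q_R}}\big]\leq w_\theta(f).
\end{equation}

For the lower bound, let $\chi=1$ on the torus, and in the case of the square let $\chi\in C_c^\infty(\R^2)$ be equal to $1$ on $D$.
Shift the field by $Rs\chi$ with $s\in\R$. Wick powers of positive degree are centred, so the Cameron--Martin formula and Jensen's inequality give
\begin{equation}
  \log\E\big[e^{-V_{Q_R}}\big]\geq-|D|\,Q_R(Rs)-\frac12R^2s^2\int\chi A\chi\,dx .
\end{equation}
After division by $|D|R^{2n}$, the right-hand side converges to $fs-\Phi_\theta(s)$. It remains to maximise over $s$.
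\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:singular}]
We first find $\theta$ and $a>0$ such that $\Phi=\Phi_\theta$ satisfies
\begin{equation}\label{e:flat}
  \Phi''(a)=0,\qquad \Phi''(s)>0\quad(s>a),\qquad \Phi'(a)>0 .
\end{equation}
Write $s=\cot\alpha$ with $\alpha\in(0,\pi/2)$. Then $s+i=e^{i\alpha}/\sin\alpha$, so that $\re(s+i)^j=s^jg_j(\alpha)$, where
\begin{equation}
  g_j(\alpha)=\frac{\cos(j\alpha)}{\cos^j\alpha},\qquad g_j'(\alpha)=-\frac{j\sin((j-1)\alpha)}{\cos^{j+1}\alpha}.
\end{equation}
In terms of these functions,
\begin{align}
  \Phi'(s)&=2n\lambda s^{2n-1}\big[1-\theta+\theta g_{2n-1}(\alpha)\big],\\
  \Phi''(s)&=2n(2n-1)\lambda s^{2n-2}\big[1-\theta+\theta g_{2n-2}(\alpha)\big].
\end{align}
Let $\alpha_0=\pi/(2n-3)$. Because $2n\geq6$, we have $\alpha_0\leq\pi/3<\pi/2$.
The function $g_{2n-2}$ is strictly decreasing on $(0,\alpha_0]$, and
\begin{equation}
  g_{2n-2}(\alpha_0)=-\frac1{\cos^{2n-3}\alpha_0},\qquad
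  g_{2n-1}(\alpha_0)=-\frac{\cos(2\alpha_0)}{\cos^{2n-1}\alpha_0}.
\end{equation}
Define $\theta$ by $\theta/(1-\theta)=\cos^{2n-3}\alpha_0$ and set $a=\cot\alpha_0$. Then the first two conditions in \eqref{e:flat} hold.
The third holds since
\begin{equation}
  1-\theta+\theta g_{2n-1}(\alpha_0)=(1-\theta)\Big(1-\frac{\cos(2\alpha_0)}{\cos^2\alpha_0}\Big)=(1-\theta)\tan^2\alpha_0>0 .
\end{equation}

Now suppose that $w=w_\theta$ is twice differentiable on $(0,\infty)$.
Every maximiser in \eqref{e:w} is a subgradient of $w$ at $f$, and therefore equals $w'(f)$. Thus, for all $f>0$,
\begin{equation}\label{e:eos}
  \Phi'(w'(f))=f,\qquad \Phi''(w'(f))\,w''(f)=1 .
\end{equation}
Let $f_0=\Phi'(a)>0$. Since $\Phi'$ is strictly increasing on $[a,\infty)$, the first identity implies $w'(f_0)\leq a$.
It also implies $w'(f)\to\infty$ as $f\to\infty$. By continuity, $w'(f)=a$ for some $f\geq f_0$.
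At this point the second identity in \eqref{e:eos} contradicts $\Phi''(a)=0$.
\end{proof}

\section{Lee--Yang zeros for the sinh-Gordon model}
\label{sec:ShG}

In this section $D$ is the torus and $m\geq0$, so that the massless model is included.
Let $X$ be the Gaussian field with zero spatial average whose covariance $G(x-y)$ is the inverse of $A$ on functions with zero average.
Then $G(x)=\log(1/|x|)+O(1)$.
For $\gamma\in(0,2)$, let $M_\pm(dx)=\wick{e^{\pm\gamma X(x)}}dx$ be the associated multiplicative chaos measures \cite{BP}.
Writing $\varphi=y+X$ with $y\in\R$, the partition function of the sinh-Gordon model with coupling $\mu>0$ is
\begin{equation}
  Z(h)=\int_\R e^{-\frac{m^2|D|}{4\pi}y^2}\,
  \E\Big[\exp\Big((y+X,h)-\mu e^{\gamma y}M_+(D)-\mu e^{-\gamma y}M_-(D)\Big)\Big]\,dy .
\end{equation}
This model satisfies the GHS inequality \cite{EMN}. Nevertheless the Lee--Yang property fails, and here it fails already along a complex line through a
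positive function. Let $f_\epsilon=e^{\epsilon^2\Delta}\delta_0>0$ be the heat kernel on $D$.

\begin{theorem}\label{thm:ShG}
Let $\gamma\in(0,2)$, $\mu>0$, $m\geq0$ and $L>0$. For all sufficiently small $\epsilon>0$, there is $t\in\C$ with $\re t>0$ such that $Z(tf_\epsilon)=0$.
\end{theorem}

We use the following standard facts \cite{BP}. The measures $M_\pm$ have mean $dx$ and satisfy $0<M_\pm(D)<\infty$ almost surely,
and shifting $X$ by a smooth function $b$ multiplies them by $e^{\pm\gamma b}$.
Moreover, the Seiberg bound is sharp \cite[Section~3]{DKRV}: almost surely,
\begin{equation}\label{e:Seiberg}
  \int_D|x|^{-\gamma t}M_+(dx)=\infty\qquad\text{if }t>\frac2\gamma+\frac\gamma2 .
\end{equation}
Finally, there is $c$ such that
\begin{equation}\label{e:neg}
  \E\big[M_+(D)^{-q}\big]\leq e^{c(1+q^2)}\qquad(q>0).
\end{equation}
This is also known, and can be seen by the argument of \cite{PV} as follows. Let $\mathcal N$ be the standard normal distribution function.
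With a mollified field in place of $X$, the logarithm of the total mass is a convex function of $X$.
By Ehrhard's inequality \cite{Ehrhard} and a passage to the limit, $u\mapsto\mathcal N^{-1}(\P(\log M_+(D)\leq u))$ is therefore concave.
It tends to $-\infty$ as $u\to-\infty$, and so it does so at least linearly. Hence $\log M_+(D)$ has a Gaussian lower tail, which gives \eqref{e:neg}.

\begin{proof}[Proof of Theorem~\ref{thm:ShG}]
Let $G_\epsilon=G*f_\epsilon$ and $\sigma_\epsilon^2=(f_\epsilon,G_\epsilon)$. Uniformly in $\epsilon\leq1$,
\begin{equation}\label{e:Geps}
  -c\leq G_\epsilon(x)\leq\log\frac1{|x|}+c,
\end{equation}
and $G_\epsilon(x)\to G(x)$ for $x\neq0$. For $t>0$, the Cameron--Martin formula gives $Z(tf_\epsilon)=e^{t^2\sigma_\epsilon^2/2}K_\epsilon(t)$, where
\begin{equation}
  K_\epsilon(t)=\int_\R e^{-\frac{m^2|D|}{4\pi}y^2+ty}\,\E\Big[e^{-\mu e^{\gamma y}I_+-\mu e^{-\gamma y}I_-}\Big]\,dy,
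  \qquad I_\pm=\int_De^{\pm\gamma tG_\epsilon}dM_\pm .
\end{equation}
Dropping the mass term and $I_-$, and integrating over $y$,
\begin{equation}\label{e:Kupper}
  K_\epsilon(t)\leq\frac1\gamma\,\Gamma\Big(\frac t\gamma\Big)\,\E\big[(\mu I_+)^{-t/\gamma}\big],
  \qquad I_+\geq e^{-c\gamma t}M_+(D).
\end{equation}
By \eqref{e:neg}, $K_\epsilon(t)$ is thus bounded above uniformly in $\epsilon$ for each $t>0$.
If $t<2/\gamma$, then $\E[I_\pm]$ is bounded uniformly in $\epsilon$ by \eqref{e:Geps}.
Restricting to $y\in[0,1]$ and using Jensen's inequality, $K_\epsilon(t)$ is then also bounded away from $0$. Hence
\begin{equation}\label{e:small}
  \sup_{\epsilon\leq1}|\log K_\epsilon(t)|<\infty\qquad(0<t<2/\gamma).
\end{equation}
If instead $t>2/\gamma+\gamma/2$, then $I_+\to\infty$ almost surely by Fatou's lemma and \eqref{e:Seiberg}.
By \eqref{e:Kupper}, \eqref{e:neg} and dominated convergence,
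\begin{equation}\label{e:large}
  \lim_{\epsilon\to0}\log K_\epsilon(t)=-\infty\qquad(t>2/\gamma+\gamma/2).
\end{equation}

We now show that \eqref{e:small} and \eqref{e:large} are incompatible with the absence of zeros.
For fixed $\epsilon$, the function $t\mapsto Z(tf_\epsilon)$ is an even Laplace transform,
and it is at most $e^{O(t^2)}$ for large real $t$ by \eqref{e:Kupper} and \eqref{e:neg}.
It is therefore an entire function of $s=t^2$ of order at most one.
Suppose that it has no zeros with $\re t>0$. Then its zeros are at $s=-s_j$ with $s_j>0$, and Hadamard's theorem gives constants $c_0,c_1$ such that
\begin{equation}
  \log K_\epsilon(\sqrt s)=c_0+c_1s+\sum_j\Big[\log\Big(1+\frac s{s_j}\Big)-\frac s{s_j}\Big]\qquad(s>0).
\end{equation}
The right-hand side has nonnegative third derivative. Fix $0<u_1<u_2<u_3<4/\gamma^2$ and $u_4>(2/\gamma+\gamma/2)^2$.
The third divided difference at these four points is nonnegative.
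In other words, $\log K_\epsilon(\sqrt{u_4})$ is at least the value at $u_4$ of the quadratic polynomial which interpolates
$\log K_\epsilon(\sqrt s)$ at $u_1,u_2,u_3$. By \eqref{e:small}, this value is bounded uniformly in $\epsilon$.
For all sufficiently small $\epsilon$ this contradicts \eqref{e:large}.
\end{proof}

\appendix
\section{Nelson's estimate for large coefficients}
\label{app:Nelson}

In this appendix, we prove Lemma~\ref{lem:Nelson} by following Nelson's argument \cite[Chapter~V]{Simon} and tracking the dependence on $R$.
Constants depend only on $n,\lambda,K,m,D$.

For $u\geq1$, let $\varphi_u$ be the field mollified at scale $e^{-u}$, and let $V_{Q,u}$ be defined as $V_Q$ with $\varphi_u$ in place of $\varphi$
and Wick ordering with respect to its own variance $v_u$.
We use three standard estimates \cite[Chapters~I and~V]{Simon}. First, $v_u\leq cu$. Second, there is $\delta>0$ such that, for $j\leq2n$,
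\begin{equation}\label{e:rate}
  \Big\|\int_Da(x)\big(\wick{\varphi(x)^j}-\wick{\varphi_u(x)^j}\big)\,dx\Big\|_{L^2(\P)}\leq c\|a\|_\infty e^{-\delta u}.
\end{equation}
Third, by hypercontractivity, every $Y$ in the sum of the Wiener chaoses of order at most $2n$ satisfies
$\|Y\|_{L^p}\leq p^n\|Y\|_{L^2}$ for $p\geq2$.

\begin{proof}[Proof of Lemma~\ref{lem:Nelson}]
We have $\wick{Q(x,\varphi_u(x))}=Q_u(x,\varphi_u(x))$ with
\begin{equation}
  Q_u=\sum_{l=0}^n\frac{(-v_u/2)^l}{l!}\,\partial_t^{2l}Q .
\end{equation}
Let $\rho=\max\{R,\sqrt{v_u}\}$. The polynomial $Q_u$ has leading term $\lambda t^{2n}$, and its coefficient of $t^j$ is at most $c\rho^{2n-j}$ in absolute value.
Its minimum is therefore attained in $|t|\leq c\rho$. In this region $|Q_u-Q|\leq cv_u\rho^{2n-2}\leq cR^{2n-2}u^n$. Hence, deterministically,
\begin{equation}\label{e:lower}
  V_{Q,u}\geq I-cR^{2n-2}u^n,\qquad I=\int_D\inf_tQ(x,t)\,dx .
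\end{equation}

By \eqref{e:rate}, $Y=V_Q-V_{Q,u}$ satisfies $\|Y\|_{L^2}\leq cR^{2n}e^{-\delta u}$.
Let $u_0=\lceil c_1\log R\rceil$ and $p=R^{2n}e^{\delta u/(2n)}\geq2$.
If $c_1$ is large enough, then $p^n\|Y\|_{L^2}\leq e^{-1}$ for all $u\geq u_0$, and Markov's inequality gives $\P(|Y|>1)\leq e^{-p}$.
Together with \eqref{e:lower}, there is thus a constant $c_2$, independent of $c_1$, such that
\begin{equation}
  \P\big(I-V_Q>c_2R^{2n-2}u^n\big)\leq\exp\big(-R^{2n}e^{\delta u/(2n)}\big)\qquad(u\geq u_0).
\end{equation}
Decomposing according to the value of $I-V_Q$, and summing over integers $u$,
\begin{equation}
  \E\big[e^{I-V_Q}\big]\leq e^{c_2R^{2n-2}u_0^n}+\sum_{u\geq u_0}\exp\Big(c_2R^{2n-2}(u+1)^n-R^{2n}e^{\delta u/(2n)}\Big).
\end{equation}
Increasing $c_1$ if necessary, $c_2(u+1)^n\leq\frac12e^{\delta u/(2n)}$ for all $u\geq u_0$, so the sum is bounded uniformly in $R\geq2$.
Since $u_0\leq c\log R$, the claim follows.
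\end{proof}

\end{document}
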